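\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\def\phi{\varphi}
\def\Hom{\operatorname{Hom}}
\def\Inj{\operatorname{Inj}}
\def\Pic{\operatorname{Pic}}
\def\Aut{\operatorname{Aut}}
\def\Sym{\operatorname{Sym}}
\def\rank{\operatorname{rank}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Du Val del Pezzo surfaces of arbitrary Picard rank]{Classification of Du Val del Pezzo surfaces of arbitrary Picard rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

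\begin{document}

\begin{abstract}
We extend the classification of Du Val del Pezzo surfaces from Picard rank one to all Picard ranks, in every characteristic. For each type with Artin coindices of Picard rank at least two, we decide whether it occurs, prove that its surfaces form an irreducible family, and find the number of moduli and the number of isomorphism classes. We also determine all degenerations between types, and all Frobenius split Du Val del Pezzo surfaces whose general anti-canonical member is not ordinary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{Du Val del Pezzo surface} is a normal projective surface $X$ with at worst Du Val singularities and with $-K_X$ ample. Its basic invariants are the degree $d=K_X^2$, the Picard rank $\rho$, and the Dynkin type of its singularities. In characteristic $p=2,3,5$, some Du Val singularities are \textit{non-taut}, that is, not determined by their Dynkin diagram. Those with a given diagram are distinguished by the \textit{Artin coindex} $r\in\{0,\dots,r_{\max}\}$ \cite{Art77}.

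The surfaces with $\rho=1$ were classified by Furushima \cite{Fur} and Ye \cite{Ye} over $\mathbb{C}$, by Lacini \cite{Lac} for $p\geq5$, and by Kawakami and Nagaoka \cite[Theorem 1.1]{KN2} for $p=2,3$. The classification lists the Dynkin types, counts the isomorphism classes of each, and says when the Artin coindices determine the surface. Palka and Pe{\l}ka \cite{PP} have since treated more general singularities, still with $\rho=1$.

For arbitrary $\rho$, Stadlmayr \cite{Sta} found which configurations of singularities occur, and gave equations for the surfaces of degree one with a non-taut point. She noted that a classification of the surfaces in positive characteristic was lacking already for $\rho=2$. Martin and Stadlmayr \cite{MS} classified the surfaces whose minimal resolution has a non-zero vector field.

Here we remove the hypothesis $\rho=1$ from the theorem of Kawakami and Nagaoka. There are only six surfaces with $d\geq7$, so we assume $d\leq6$. The $(-2)$-curves on the minimal resolution $Y$ of $X$ span a sublattice $R$ of $K_Y^\perp\cong\EE_{9-d}$. We call $(d,R)$, taken up to the Weyl group, the \textit{type} of $X$. We use the same word for any pair $(d,R)$ in which $R\subset\EE_{9-d}$ is generated by roots, and we put $\rho=10-d-\rank R$.

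The \textit{defect} $\delta$ of $X$ is the maximum of $r_{\max}-r$ over the non-taut points, and is $0$ if there are none. The \textit{refined type} of $X$ is $(d,R,\delta)$. It determines all the Artin coindices, by Theorem \ref{coindex} below. We say that a collection of surfaces is an \textit{irreducible family with $m$ moduli} if it consists of the fibers of a flat projective family over an irreducible variety, in which the isomorphism class of a general fiber has codimension $m$.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p\geq0$, and let $(d,R)$ be a type with $\rho\geq2$.
\begin{enumerate}
\item[\textup{(1)}] The type occurs over $k$, except when $R=7A_1$, or when $p=2$ and $R=6A_1$, $4A_1+A_3$, or $3A_1+D_4$.
\item[\textup{(2)}] If the type occurs, then it occurs with $\delta=0$. It occurs with $\delta=1$ if and only if $R$ has a non-taut component and $\EE_{9-d}/R$ is torsion-free. These cases are listed in Table \ref{tab:defect}. It never occurs with $\delta\geq2$.
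\item[\textup{(3)}] For each refined type $(d,R,\delta)$ that occurs, the surfaces of this refined type form an irreducible family.
\item[\textup{(4)}] Apart from the seven cases in Table \ref{tab:exc}, this family has
\[
\max\{0,\ \rho-d-\delta\}
\]
moduli. It consists of one isomorphism class if $\rho\leq d+\delta$, and of infinitely many otherwise. In the seven cases, the numbers are as in the table.
\end{enumerate}
\end{thm}

\begin{table}[ht]
\caption{The refined types with $\rho\geq2$ and $\delta=1$}\label{tab:defect}
\begin{tabular}{|c|c|l|c|}\hline
$p$&$d$&Singularities&Moduli\\ \hline\hline
$2$&$4$&$D_4^0$&$0$\\ \hline
$2$&$3$&$D_4^0$, \ $D_5^0$&$0$\\ \hline
$2$&$2$&$A_1+D_4^0$, \ $D_5^0$, \ $A_1+D_5^0$, \ $D_6^1$, \ $E_6^0$&$0$\\
&&$D_4^0$&$1$\\ \hline
$2$&$1$&$A_2+D_5^0$, \ $A_1+E_6^0$, \ $D_7^1$, \ $E_7^2$&$0$\\
&&$A_2+D_4^0$, \ $A_1+D_5^0$, \ $D_6^1$, \ $E_6^0$&$1$\\
&&$A_1+D_4^0$, \ $D_5^0$&$2$\\
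&&$D_4^0$&$3$\\ \hline\hline
$3$&$2$&$E_6^0$&$0$\\ \hline
$3$&$1$&$A_1+E_6^0$, \ $E_7^0$&$0$\\
&&$E_6^0$&$1$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The exceptions in Theorem \ref{main} (4); all have $\delta=0$}\label{tab:exc}
\begin{tabular}{|c|c|c|c|c|}\hline
$d$&$R$&Characteristic&Moduli&Isomorphism classes\\ \hline\hline
$4$&$2A_1$ (eight lines)&any&$1$&$\infty$\\ \hline
$3$&$2A_2$&any&$1$&$\infty$\\ \hline
$2$&$2A_3$&any&$1$&$\infty$\\ \hline
$2$&$D_6$&$p=2$&$1$&$\infty$\\ \hline\hline
$3$&$D_4$&$p\neq2$&$0$&$2$\\ \hline
$2$&$A_1+D_5$&$p\neq2$&$0$&$2$\\ \hline
$2$&$E_6$&$p\neq2,3$&$0$&$2$\\ \hline
\end{tabular}
\end{table}

\begin{rem}
Together with \cite[Theorem 1.1]{KN2}, this gives the number of isomorphism classes for every type and every $p$. Assertions (1) and (2) refine \cite[Theorem 1.2]{Sta} by keeping track of $d$ and of the embedding of $R$, and they can largely be read off from that paper. The main content is in (3) and (4). For (4) we use the list of surfaces with infinite automorphism group from \cite{MS}, which contains all surfaces with $\rho<d$; see also \cite{CP} for $p=0$. We construct the families explicitly, but we do not give normal forms for their members.
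\end{rem}

The key point is that a single anti-canonical curve determines the coindices. For an integral curve $C$ of arithmetic genus one, put $h(C)=\infty$ if $C$ is cuspidal, $h(C)=2$ if $C$ is a supersingular elliptic curve, and $h(C)=1$ otherwise. For $p>0$ this is the height of the formal group of $\Pic^0C$.

\begin{thm}\label{coindex}
Let $X$ be a Du Val del Pezzo surface, and let $C\in|-K_X|$ be any integral member contained in the smooth locus. Then each non-taut point of $X$ has Artin coindex $r_{\max}$, $r_{\max}-1$, or $0$, according as $h(C)=1$, $2$, or $\infty$.
\end{thm}

The computation behind this theorem is of the same kind as those in \cite{Sta}. For K3 surfaces, Matsumoto \cite{Mat} found a relation between coindices and heights.

We also determine how the families fit together. Let $h(X)$ be the value of $h$ on a general member of $|-K_X|$. For a refined type $\tau$ that occurs, let $h(\tau)$ be the minimum of $h(X)$ over the surfaces of refined type $\tau$. We will see that $h(\tau)=1+\delta$ when $\rho\geq2$. We call $X_0$ a \textit{degeneration of $\tau$} if it is a fiber of a flat projective family over a smooth curve whose other closed fibers have refined type $\tau$.

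\begin{thm}\label{degen}
Let $X_0$ be a Du Val del Pezzo surface of type $(d,R_0)$, and let $\tau=(d,R,\delta)$ be a refined type that occurs over $k$. The Picard ranks are arbitrary. Then $X_0$ is a degeneration of $\tau$ if and only if, after moving $R$ by the Weyl group, we have $R\subset R_0$ and one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] $R_0/R$ is torsion-free, and $h(\tau)\leq h(X_0)$.
\item[\textup{(b)}] $p>0$, the torsion subgroup of $R_0/R$ is a $p$-group, and either $h(\tau)<h(X_0)$ or $h(X_0)=\infty$.
\end{enumerate}
\end{thm}

For instance, when $p=2$ and $d=4$, the surface with a $D_4^0$-point is a degeneration of $4A_1$, and the surface with a $D_4^1$-point is not.

Finally, Kawakami and Nagaoka showed that a general anti-canonical member of a Frobenius split ($F$-split) Du Val del Pezzo surface is smooth, and is ordinary if $p=2$ \cite[Theorem 1.3]{KN2}. They gave an example with $p=3$ where it is not ordinary. We find all such examples.

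\begin{thm}\label{Fsplit}
Let $X$ be a Du Val del Pezzo surface in characteristic $p>0$. If $d\geq2$ or $p=2$, then $X$ is $F$-split if and only if a general member of $|-K_X|$ is an ordinary elliptic curve.

If $d=1$ and $p>2$, then $X$ is $F$-split with non-ordinary general member if and only if it has an equation $y^2=x^3+a_4(s,t)x+a_6(s,t)$ in $\PP(1,1,2,3)$ such that one of the following holds.
\begin{enumerate}
\item[\textup{(1)}] $p=3$ and $a_4\notin(s^3,t^3)$.
\item[\textup{(2)}] $p=5$, $a_4=0$, and $a_6\notin(s^5,t^5)$.
\item[\textup{(3)}] $p\geq7$, and the $j$-invariant is constant and supersingular.
\end{enumerate}
\end{thm}

Section \ref{sec:pre} collects the results that we quote, together with some lemmas on roots. In Section \ref{sec:class} we prove Theorems \ref{coindex} and \ref{main}. We describe a pair $(X,C)$ by the restriction map $K_Y^\perp\to\Pic^0C$. This idea goes back to Pinkham \cite{Pin}, Looijenga \cite{Loo} and M\'erindol \cite{Mer}, and it is used in arbitrary characteristic in \cite{Har,GSB}. We let $C$ vary over all Weierstrass cubics and count dimensions. Sections \ref{sec:degen} and \ref{sec:F} contain the proofs of Theorems \ref{degen} and \ref{Fsplit}.

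\begin{notation}
The ground field $k$ is algebraically closed of characteristic $p\geq0$. We put $n=9-d$ and use the following symbols.
\begin{itemize}
\item $Y$: the minimal resolution of $X$.
\item $R_Y$: the sublattice of $\Pic Y$ spanned by the $(-2)$-curves.
\item $\Lambda_n$: the lattice with orthogonal basis $\ell,e_1,\dots,e_n$, where $\ell^2=1$ and $e_i^2=-1$.
\item $\EE_n$: the orthogonal complement of $\kappa=-3\ell+\sum e_i$. Its \textit{roots} are its vectors of square $-2$.
\item $T$: the torsion subgroup of $\EE_n/R$, so that $\EE_n/R\cong T\oplus\ZZ^{\rho-1}$.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Du Val del Pezzo surfaces}

\begin{defn}
A \textit{good curve} is an integral member of $|-K_Y|$. It is disjoint from the $(-2)$-curves, so it is the same thing as an integral member of $|-K_X|$ contained in the smooth locus.
\end{defn}

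The following facts are standard \cite{Dem,HW}. We have $\dim|-K_Y|=d$, a general member is good, and $H^1(Y,-mK_Y)=0$ for $m\geq0$. If $d\geq3$, the anti-canonical ring is generated in degree one. If $d=2$, then $X$ is a quartic in $\PP(1,1,1,2)$. If $d=1$, then $X\subset\PP(1,1,2,3)$ has an equation
\begin{equation}\label{W}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\end{equation}
where $a_i\in k[s,t]$ is a form of degree $i$.

\begin{thm}[{\cite[Theorem 1.4]{KN1}}]\label{smooth}
If $\rho\geq2$, then a general good curve is smooth.
\end{thm}

The next statement is extracted from the tables of Martin and Stadlmayr, whose labels we give in brackets. Note that $X$ and $Y$ have the same automorphisms, and that the type determines the number of lines.

\begin{thm}[{\cite[Main Theorem]{MS}}]\label{aut}
Consider the Du Val del Pezzo surfaces with $\rho\geq2$ and $\dim\Aut X>0$, up to isomorphism. All of them satisfy $\rho\leq d$.
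\begin{enumerate}
\item[\textup{(1)}] A type with $\rho<d$ contains at most one of them, except that for $p=2$ the types $(4,D_4)$ and $(3,D_5)$ contain two each \textup{[4N, 4O, 3O, 3P]}.
\item[\textup{(2)}] Those with $\rho=d$ have $\dim\Aut X=1$. There are infinitely many in each of the types $(4,2A_1)$ with eight lines, $(3,2A_2)$, $(2,2A_3)$, and, for $p=2$, $(2,D_6)$ \textup{[4A, 3A, 2A, 2R]}. There is exactly one in each of $(3,D_4)$, $(2,A_1+D_5)$, and $(2,E_6)$ \textup{[3B, 2B, 2C, 2S]}. There are no others.
\end{enumerate}
\end{thm}

\subsection{Roots and markings}

\begin{lem}\label{torsion}
Let $(d,R)$ be a type.
\begin{enumerate}
\item[\textup{(1)}] Suppose that $\rho\geq2$. Then $T\cong(\ZZ/2)^3$ for $R=7A_1$, and $T\cong(\ZZ/2)^2$ for $R=6A_1$, $4A_1+A_3$, $3A_1+D_4$. In all other cases $T$ is cyclic of order at most four.
\item[\textup{(2)}] If $R\neq8A_1$, then every non-zero element of $T$ is the class of a root. If $R=8A_1$, then $T\cong(\ZZ/2)^4$, and the same holds with one exception.
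\end{enumerate}
\end{lem}

\begin{proof}
Since $\EE_n$ is primitive in $\EE_8$, assertion (1) follows from the list of root sublattices of $\EE_8$ and their primitive closures; see \cite{OS}.

For (2), we have $T\subset R^*/R$. For an irreducible root lattice, the shortest vectors in a non-zero class of the discriminant group have $-x^2=i(m+1-i)/(m+1)$ for $A_m$, $1$ or $m/4$ for $D_m$, $4/3$ for $E_6$, and $3/2$ for $E_7$. This is at most half the rank, with equality only for $A_1$. Hence a non-zero element of $T$ has a representative $x\in\EE_n$ with $0<-x^2\leq4$. Equality forces $R=8A_1$ and determines the class of $x$. Otherwise $x$ is a root, because $\EE_n$ is even.
\end{proof}

A \textit{marking} is an isometry $\iota\colon\Lambda_n\to\Pic Y$ sending $\kappa$ to $K_Y$. It is \textit{geometric} if it comes from a sequence of blow-ups $Y\to\PP^2$ in the usual way. The next two lemmas are classical (cf.~\cite{Dem,Har}), and we include the short proofs.

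\begin{lem}\label{marking}
If $X$ has type $(d,R)$, then there is a geometric marking $\iota$ with $\iota(R)=R_Y$.
\end{lem}

\begin{proof}
Call a root positive if it is $e_i-e_j$ with $i<j$, or if its coefficient of $\ell$ is positive. The roots of the second kind are
\begin{equation}\label{roots}
\ell-e_{i_1}-e_{i_2}-e_{i_3},\qquad 2\ell-e_{i_1}-\dots-e_{i_6},\qquad -\kappa-e_i\quad(n=8).
\end{equation}
Take any marking with $\iota(R)=R_Y$. After composing with an element of the Weyl group of $R$, we may assume that all $(-2)$-curves are positive roots. Then $e_n$ has non-negative intersection with each of them.

By Riemann--Roch, $e_n\sim L+Z$, where $L$ is an integral curve with $-K_Y\cdot L=1$ and $Z\geq0$ is supported on $(-2)$-curves. Adjunction gives
\[
-1\leq L^2=-1-2e_n\cdot Z+Z^2,
\]
so $Z=0$ and $e_n$ is a $(-1)$-curve. After contracting it, the $(-2)$-curves are still positive, since they pull back to sums of $(-2)$-curves. We conclude by induction.
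\end{proof}

\begin{lem}\label{period}
Let $C$ be a good curve and $\alpha\in K_Y^\perp$ a root. Then $\sO_C(\alpha)$ is trivial if and only if $\alpha\in R_Y$.
\end{lem}

\begin{proof}
The `if' part is clear. Suppose that $\sO_C(\alpha)$ is trivial and $\alpha\notin R_Y$. Then neither $\alpha$ nor $-\alpha$ is effective. We have $\chi(K_Y+\alpha)=0$, $h^0(K_Y+\alpha)=0$, and $h^2(K_Y+\alpha)=h^0(-\alpha)=0$. Thus $H^1(Y,\alpha-C)=0$, and $H^0(Y,\alpha)\to H^0(C,\sO_C)$ is surjective. This is a contradiction.
\end{proof}

\subsection{Non-taut singularities}

The Tjurina number of a singularity $f=0$ is the colength of the ideal generated by $f$ and its partial derivatives. Table \ref{tab:Artin} lists the non-taut singularities and their Tjurina numbers \cite{Art77}.

\begin{table}[ht]
\caption{Non-taut Du Val singularities}\label{tab:Artin}
\begin{tabular}{|c|c|c|c|}\hline
$p$&Singularity&$r_{\max}$&Tjurina number\\ \hline\hline
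$2$&$D_m^r$&$\lfloor m/2\rfloor-1$&$4\lfloor m/2\rfloor-2r$\\ \hline
$2$&$E_6^r,\ E_7^r,\ E_8^r$&$1,\ 3,\ 4$&$8-2r,\ 14-2r,\ 16-2r$\\ \hline
$3$&$E_6^r,\ E_7^r,\ E_8^r$&$1,\ 1,\ 2$&$9-2r,\ 9-2r,\ 12-2r$\\ \hline
$5$&$E_8^r$&$1$&$10-2r$\\ \hline
\end{tabular}
\end{table}

Fedder's criterion \cite{Fed} says that $k[[x,y,t]]/(f)$ is $F$-pure if and only if $f^{p-1}\notin(x^p,y^p,t^p)$. Applied to Artin's equations, it shows that a non-taut singularity is $F$-pure if and only if $r=r_{\max}$.

\section{Classification in arbitrary Picard rank}\label{sec:class}

\subsection{Reduction to cubic curves}

Let $A=\mathbb{A}^5$ be the space of Weierstrass cubics $C_a$, given by \eqref{W} with $a_i\in k$. Let $O$ be the point at infinity. Let $J\to A$ be the smooth group scheme formed by the smooth loci, so that $J_a=\Pic^0C_a$. The group of Weierstrass coordinate changes is connected of dimension four. The nodal cubics form a subset of dimension four. The cuspidal cubics form a single orbit, of dimension three.

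Put $H=\Hom(\EE_n,J)$, which is smooth of dimension $5+n$. For $u=(a,\phi)\in H$, embed $C_u\coloneqq C_a$ in $\PP^2$ by the divisor $2O+\phi(\ell-3e_n)$. Then blow up the points $\phi(e_i-e_n)$, for $i=1,\dots,n$, successively on the strict transforms of $C_u$. The result is a geometrically marked surface $Y_u$ on which $C_u$ is an integral anti-canonical curve of self-intersection $d>0$. The restriction map $\EE_n\to\Pic^0C_u$ is $\phi$.

Let $X_u$ be the anti-canonical model of $Y_u$. The construction works relatively over $H$. Since $H^1(Y_u,-mK_{Y_u})=0$ for $m\geq0$, the surfaces $X_u$ form a flat projective family.

For a type $(d,R)$, put
\[
H_R=\Hom(\EE_n/R,J)\cong\Hom(T,J)\times_AJ^{\rho-1},
\]
where the power is taken over $A$. Let $U_R\subset H_R$ be the open subset where $\phi$ kills no root outside $R$. By Lemma \ref{period}, $X_u$ has type $(d,R)$ for every $u\in U_R$.

\begin{lem}\label{orbit}
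Let $X$ have type $(d,R)$, and let $C$ be a good curve. Then $(X,C)\cong(X_u,C_u)$ for some $u\in U_R$. Moreover, the set $U(X)=\{u\in U_R\mid X_u\cong X\}$ is constructible of dimension $d+4-\dim\Aut X$.
\end{lem}

\begin{proof}
Fix $\iota$ as in Lemma \ref{marking}. Let $V_\iota$ be the variety of pairs $(C,\theta)$, where $C$ is a good curve and $\theta$ is an isomorphism from $(C,C\cap e_n)$ to a Weierstrass cubic $(C_a,O)$. It has dimension $d+4$. Restriction of line bundles defines a morphism $V_\iota\to U_R$.

Let $u$ be the image of $(C,\theta)$. The morphism $Y\to\PP^2$ embeds $C$ by $\sO_C(\ell)$, and its $i$-th center is the point of $C$ with class $\sO_C(e_i)$. So $\theta$ extends to an isomorphism $Y\cong Y_u$ of marked surfaces. This proves the first assertion.

It also shows that the fibers of $V_\iota\to U_R$ are the orbits of the group of automorphisms of $Y$ acting trivially on $\Pic Y$. This group has finite index in $\Aut X$. It acts freely on $V_\iota$, because its elements descend to $\PP^2$, and a projective transformation fixing an integral cubic pointwise is the identity. Hence the image of $V_\iota$ has dimension $d+4-\dim\Aut X$. Finally, $U(X)$ is the union of these images over the finitely many choices of $\iota$.
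\end{proof}

\begin{lem}\label{inj}
\begin{enumerate}
\item[\textup{(1)}] Let $(a,\phi)\in U_R$. If $R\neq8A_1$, then $\phi|_T$ is injective. If $R=8A_1$, then $p=2$ and $C_a$ is cuspidal.
\item[\textup{(2)}] Suppose that $C_a$ is not cuspidal and that $\psi\colon T\to J_a$ is injective. Then $U_R$ meets the fiber $J_a^{\rho-1}$ of $H_R$ over $(a,\psi)$ in a dense open subset.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows from Lemma \ref{torsion} (2). For $R=8A_1$, that lemma shows that $\phi(T)$ contains $(\ZZ/2)^3$, which is possible only in $\GG_a$ with $p=2$.

For (2), let $\alpha\notin R$ be a root. If its class lies in $T$, then no extension of $\psi$ kills it. Otherwise $\phi(\alpha)=0$ is a proper closed condition on the irreducible variety $J_a^{\rho-1}$, because $J_a$ is divisible.
\end{proof}

\subsection{Artin coindices}

\begin{proof}[Proof of Theorem \ref{coindex}]
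Let $P\in X$ be a non-taut point.

\smallskip
\noindent\textit{Step 1: reduction to degree one.}
Blow up $d-1$ general points of $C$, with exceptional classes $f_j$. We obtain a weak del Pezzo surface $Y_1$ of degree one on which $C$ is good. Since the points are general, a root in which some $f_j$ has coefficient $\pm1$ restricts non-trivially to $C$. By \eqref{roots}, every new $(-2)$-curve therefore has class $\pm(K_{Y_1}+f_j)$, which is orthogonal to $R_Y$. So the singularity $P$ appears unchanged on the anti-canonical model of $Y_1$, and we may assume that $d=1$.

Write $X$ in the form \eqref{W} with $P$ at $t=x=y=0$. Then $C$ is a member of the pencil with $t\neq0$. Near $P$ we put $s=1$ and write $a_i=\sum_{j\leq i}a_{i,j}t^j$. We apply Tate's algorithm \cite{Tat}, which is also valid for quasi-elliptic pencils (see \cite{Sta}). It gives coordinates in which the orders of $(a_1,a_2,a_3,a_4,a_6)$ at $t=0$ are at least
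\[
\begin{array}{ll}
(1,1,2,2,3)&\text{for $D_m$ and $E_m$},\\
(1,2,2,3,4)&\text{for $E_m$},\\
(1,1,3,3,5)&\text{for $D_m$ with $m\geq6$, and for $E_7$},\\
(1,2,3,4,5)&\text{for $E_8$, where also $a_{6,5}\neq0$}.
\end{array}
\]
The substitutions used preserve the bounds $\deg a_i\leq i$. Keeping these orders, we may assume that $a_1=a_3=0$ if $p\geq3$, and that $a_2=0$ if $p=5$. Let $f$ be the local equation of $X$.

\smallskip
\noindent\textit{Step 2: $F$-purity.}
For $p=2,3,5$, the Hasse invariant of the pencil is a non-zero multiple of $a_{p-1}$. By Step 1, $a_{p-1}=ct^{p-1}$ with $c\in k$. Hence $h(C)=1$ if and only if $c\neq0$. Modulo $(x^p,y^p,t^p)$, the equation $f$ is
\[
ctxy\quad(p=2),\qquad y^2-ct^2x^2\quad(p=3),\qquad y^2-x^3-ct^4x\quad(p=5).
\]
By Fedder's criterion, $P$ is $F$-pure if and only if $c\neq0$. Thus $r=r_{\max}$ if and only if $h(C)=1$. This proves the theorem when $r_{\max}=1$. From now on, suppose that $c=0$ and $r_{\max}\geq2$.

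\smallskip
\noindent\textit{Step 3: the case $p=3$.}
Here $P$ is of type $E_8$, and $f=y^2-x^3-a_{4,4}t^4x-a_6$. If $a_{4,4}\neq0$, then $C$ is smooth. The Tjurina ideal is $(y,x^3,t^4,t^3x)$, of colength $10$, so $r=1=r_{\max}-1$. If $a_{4,4}=0$, then $C$ is cuspidal. The ideal is $(y,x^3,t^4)$, of colength $12$, so $r=0$.

\smallskip
\noindent\textit{Step 4: the case $p=2$.}
Here $P$ is of type $D_6$, $D_7$, $D_8$, $E_7$, or $E_8$. We have $a_1=0$ and $a_3=a_{3,3}t^3$, so $C$ is smooth if and only if $a_{3,3}\neq0$.

Suppose that $a_{3,3}\neq0$. Since $f_y=a_3$ and $f_x=x^2+a_4$, the Tjurina ideal is
\[
\bigl(t^3,\ x^2,\ y^2,\ t^2(a_{3,3}y+a_{4,3}x)\bigr),
\]
of colength $10$. As $r<r_{\max}$, the point is $D_6^1$, $D_7^1$, $E_7^2$, or $E_8^3$. In each case $r=r_{\max}-1$.

Suppose that $a_{3,3}=0$. Then $f=y^2+g(x,t)$, and the Tjurina number is twice the colength of $(g_x,g_t)$ in $k[[x,t]]$. We have $g_x=x^2+a_{4,3}t^3+a_{4,4}t^4$ and
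\[
g_t+a_{2,1}g_x=t^2\bigl(a_{4,3}x+a_{2,1}a_{4,3}t+(a_{2,1}a_{4,4}+a_{6,5})t^2\bigr).
\]
If $a_{2,1}a_{4,3}\neq0$, then the colength is $6$, and Tate's algorithm gives $D_6$. If $a_{2,1}=0\neq a_{4,3}$, then it is $7$, and the algorithm gives $E_7$. If $a_{4,3}=0$, then it is $8$, since it is finite. In all three cases, Table \ref{tab:Artin} gives $r=0$.
\end{proof}

\subsection{Existence and irreducibility}

In this subsection we assume that $\rho\geq2$. For $\tau=(d,R,\delta)$, let $U_\tau\subset U_R$ be the set of $u$ such that $X_u$ has defect $\delta$.

\begin{prop}\label{exist}
Assertions \textup{(1)} and \textup{(2)} of Theorem \ref{main} hold. Moreover, $h(\tau)=1+\delta$ whenever $\tau$ occurs.
\end{prop}

\begin{proof}
By Theorem \ref{smooth} and Lemmas \ref{orbit} and \ref{inj}, a type occurs if and only if $T$ embeds in the group of points of some elliptic curve. Lemma \ref{torsion} (1) now gives assertion (1). Such a group $T$ also embeds in an elliptic curve with $h=1$, so $\delta=0$ occurs by Theorem \ref{coindex}. Theorems \ref{smooth} and \ref{coindex} show that $\delta\leq1$. They also show that $\delta=1$ occurs if and only if $R$ has a non-taut component and $T$ embeds in a supersingular curve.

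Suppose that $R$ has a non-taut component. We have $\rank R\leq7$, and $|T|^2$ divides the discriminant of $R$. If $p=2$, the odd part of the discriminant is $1$ or $3$, so $T$ is a $2$-group. If $p=3$, then $R$ is $E_6$, $A_1+E_6$, or $E_7$, so $T=0$. The case $p=5$ does not arise. Hence $T$ embeds in a supersingular curve if and only if $T=0$.

The primitive root sublattices are, up to the Weyl group, those spanned by subdiagrams of the Dynkin diagram of $\EE_n$. This gives the types in Table \ref{tab:defect}. The value of $h(\tau)$ follows from the curves used above and Theorem \ref{coindex}.
\end{proof}

\begin{prop}\label{irred}
If $\tau=(d,R,\delta)$ occurs, then $U_\tau$ is locally closed and irreducible of dimension $\rho+4-\delta$.
\end{prop}

\begin{proof}
Suppose that $\delta=1$. Then $T=0$. By Theorem \ref{coindex} and Proposition \ref{exist}, $U_\tau$ is the part of $U_R$ where the Hasse invariant of $C_a$ vanishes. The condition is $a_1=0$ for $p=2$, and $a_1^2+a_2=0$ for $p=3$. So $U_\tau$ is a non-empty open subset of the restriction of $J^{\rho-1}$ to a copy of $\mathbb{A}^4$, as required.

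If $\delta=0$, then $U_\tau$ is open in $U_R$ by Theorem \ref{coindex}. It suffices to show that $U_R$ is irreducible of dimension $\rho+4$.

The scheme $H_R$ is the preimage of the zero section under $H\to\Hom(R,J)$. It is therefore locally defined in $H$ by $\rank R$ equations, and each of its components has dimension at least $5+n-\rank R=\rho+4$. Since $T$ embeds in an elliptic curve, $\dim_k(T\otimes k)\leq1$. So the part of $H_R$ over the cuspidal cubics has dimension at most $3+(\rho-1)+1$. The part over the nodal cubics has dimension $4+(\rho-1)$. Both numbers are less than $\rho+4$. Hence the points with $C_a$ smooth are dense in $U_R$.

Let $\Inj(T)$ be the space of pairs $(a,\psi)$ with $C_a$ smooth and $\psi\colon T\to J_a$ injective. It has dimension five. By Lemma \ref{inj}, the points of $U_R$ with $C_a$ smooth form an open subset of $\Inj(T)\times_AJ^{\rho-1}$. As $J\to A$ is smooth with irreducible fibers, it remains to show that $\Inj(T)$ is irreducible.

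This is clear for $T=0$. In the other cases, a coordinate change brings $(a,\psi)$ to the following well-known normal form:
\[
\begin{array}{lll}
T=\ZZ/2:&y^2+a_1xy=x^3+a_2x^2+a_4x,&\psi(1)=(0,0);\\
T=\ZZ/3:&y^2+a_1xy+a_3y=x^3,&\psi(1)=(0,0);\\
T=\ZZ/4:&y^2+a_1xy+a_1a_2y=x^3+a_2x^2,&\psi(1)=(0,0).
\end{array}
\]
For $T=(\ZZ/2)^2$ we have $p\neq2$, and the normal form is $y^2=x(x-b)(x-b')$ with generators $(0,0)$ and $(b,0)$. In each case $\Inj(T)$ is the image of the product of a connected group and an open subset of an affine space. Hence it is irreducible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Assertions (1) and (2) are Proposition \ref{exist}. Assertion (3) follows from Lemma \ref{orbit} and Proposition \ref{irred}. These two results also give, for every $X$ of refined type $\tau$,
\begin{equation}\label{codim}
\operatorname{codim}(U(X),U_\tau)=\rho-d-\delta+\dim\Aut X.
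\end{equation}
The sets $U(X)$ are constructible and partition the irreducible variety $U_\tau$. So at most one of them has codimension zero. We prove (4) in four cases.

\smallskip
\noindent\textit{The case $\rho>d$.}
By Theorem \ref{aut}, all automorphism groups are finite. Every class has codimension $\rho-d-\delta$. There is one class if this number is zero, and there are infinitely many otherwise.

\smallskip
\noindent\textit{The case $\rho<d$.}
By \eqref{codim}, all automorphism groups are infinite, so Theorem \ref{aut} (1) applies. For $p=2$, the types $(4,D_4)$ and $(3,D_5)$ occur with both defects, so their two surfaces have different defects. Hence each refined type contains exactly one surface.

\smallskip
\noindent\textit{The case $\rho=d$ and $\delta=1$.}
By \eqref{codim} and Theorem \ref{aut} (2), every surface has $\dim\Aut X=1$. Every class then has codimension zero, so there is only one.

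\smallskip
\noindent\textit{The case $\rho=d$ and $\delta=0$.}
A class has codimension zero if $\Aut X$ is finite, and codimension one otherwise. Let $N$ be the number of classes of the second kind. By the previous case, $N$ is the number given in Theorem \ref{aut} (2), reduced by one if the type also occurs with defect one. Thus $N=\infty$ in the first four rows of Table \ref{tab:exc}, $N=1$ in the last three rows, and $N=0$ in all other cases.

If $N$ is finite, then the classes of codimension one cannot cover $U_\tau$. So there are exactly $N+1$ classes, one of which is dense. If $N=\infty$, then the closed subset of $U_\tau$ where $\dim\Aut X_u\geq1$ contains infinitely many disjoint constructible subsets of codimension one. It is therefore all of $U_\tau$, and the family has one modulus.
\end{proof}

\section{Proof of Theorem \ref{degen}}\label{sec:degen}

When $R\subset R_0$, we write $T_0\subset T$ for the torsion subgroup of $R_0/R$.

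\begin{proof}[Proof of necessity]
Take a family exhibiting $X_0$ as a degeneration of $\tau$, and restrict it to the complete local ring $B$ at the special point. By spreading out, the geometric generic fiber has type $(d,R)$, and its good curves satisfy $h\geq h(\tau)$. By \cite{Art74}, after a finite extension of $B$ the family has a simultaneous minimal resolution $\mathcal{Y}$. The fibers are rational surfaces, so line bundles on $Y_0$ lift uniquely. This identifies the Picard lattices of the two geometric fibers.

Choose a good curve $C_0\subset Y_0$ with $h(C_0)=h(X_0)$. Since $H^1(Y_0,-K_{Y_0})=0$, it lifts to a family $\mathcal{C}$ of good curves, and
\[
h(\tau)\leq h(\mathcal{C}_{\bar\eta})\leq h(X_0).
\]
Restriction gives a homomorphism $\phi\colon\EE_n\to\Pic^0_{\mathcal{C}/B}(B)$. A root killed on the generic fiber is killed on the special fiber, so $R\subset R_0$ by Lemma \ref{period}.

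If $R=8A_1$, then $p=2$ and $h(\tau)=\infty$ by Lemma \ref{inj} (1), and (b) holds. Otherwise $\phi$ embeds $T_0$ in the kernel of reduction, which is the group of points of the formal group of $\mathcal{C}$. So $T_0$ is trivial if $p=0$, and is a $p$-group if $p>0$.

It remains to treat the case where $p>0$ and $h(\tau)=h(X_0)=h<\infty$. The formal group then has height $h$ on both fibers. Thus $[p](z)$ is $z^{p^h}$ times a unit of $B[[z]]$, and there is no non-zero $p$-torsion point. Hence $T_0=0$, and (a) holds.
\end{proof}

\begin{proof}[Proof of sufficiency]
Put $h=h(\tau)$. By Lemma \ref{orbit}, there is $u_0=(a_0,\phi_0)\in U_{R_0}\subset H_R$ with $X_{u_0}\cong X_0$ and $h(C_{a_0})=h(X_0)$. If $C_{a_0}$ is cuspidal, we choose the coordinates so that $a_0=0$. By Theorem \ref{coindex}, the locally closed set
\[
U^h=\{u\in U_R\mid h(C_u)=h\}
\]
parametrizes only surfaces of refined type $\tau$, and it is non-empty. It suffices to show that $u_0$ lies in its closure. Indeed, we can then pull the family back to the normalization of a curve through $u_0$ whose general point lies in $U^h$.

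If $h=\infty$, then $a_0=0$. The fiber of $H_R$ over $0$ is the vector space $\Hom(\EE_n/R,k)$. It meets $U_R$, because all cuspidal cubics are isomorphic. So $U^h$ is dense in this fiber.

Suppose that $h<\infty$, so that $R\neq8A_1$. Let $I\subset\Hom(T,J)$ be the set of $(a,\psi)$ with $\psi$ injective and $h(C_a)=h$. It is non-empty by Lemma \ref{inj} (1). The projection $H_R\to\Hom(T,J)$ is smooth, hence open. By Lemma \ref{inj} (2), it is therefore enough to prove that
\[
(a_0,\psi_0)\in\overline{I},\qquad\text{where }\psi_0=\phi_0|_T.
\]
By Lemma \ref{torsion} (2), the kernel of $\psi_0$ is $T_0$. If $h(X_0)=h$, then (a) holds and $(a_0,\psi_0)\in I$.

We may thus assume that $h<h(X_0)$, and in particular that $p>0$. Write $T=T'\times T_p$, where $T_p$ is the $p$-primary part. The map $\psi_0$ is injective on $T'$. Since $I$ is non-empty, $T_p$ is cyclic, and it is trivial if $h=2$.

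\smallskip
\noindent\textit{The case $h=1$ and $h(X_0)=2$.}
Deform $C_{a_0}$ over a complete discrete valuation ring $B\supset k$ to an ordinary curve. The map $\psi_0|_{T'}$ lifts, because $\Hom(T',J)$ is \'etale over $A$. After extending $B$, the generic fiber has a point $Q$ of order $|T_p|$. As $C_{a_0}$ is supersingular, $Q$ reduces to $O$ and $\psi_0(T_p)=0$. We obtain a point of $I$ specializing to $(a_0,\psi_0)$.

\smallskip
\noindent\textit{The case $h(X_0)=\infty$.}
Here $T'=0$, since it embeds in $J_0=\GG_a$. The set $I$ is stable under the scaling
\[
(x,y,a_i)\longmapsto(\lambda^2x,\lambda^3y,\lambda^ia_i).
\]
If $T=0$, then letting $\lambda\to0$ proves the claim. Otherwise $h=1$. Take a family over $B$ with ordinary generic fiber and supersingular special fiber, and a point $Q=(x,y)$ of order $|T|$ on the generic fiber. Since $Q$ reduces to $O$, the element $z=-x/y$ lies in the maximal ideal, and $(z^2x,z^3y)$ reduces to $(1,-1)$. After scaling by $\lambda=z$, the special fiber becomes $y^2=x^3$, and $Q$ reduces to its smooth point $(1,-1)$. The orbit of this point under scaling is dense in $J_0$. So $\overline{I}$ contains the whole fiber $\Hom(T,J_0)=J_0$.
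\end{proof}

\section{Proof of Theorem \ref{Fsplit}}\label{sec:F}

\begin{proof}[Proof of Theorem \ref{Fsplit}]
Evaluation at $1$ gives a $p^{-1}$-linear map
\[
\epsilon\colon H^0(X,(1-p)K_X)\cong\Hom(F_*\sO_X,\sO_X)\longrightarrow k,
\]
and $X$ is $F$-split if and only if $\epsilon\neq0$. Let $C=\{\sigma=0\}$ be a smooth good curve. The Cartier operator sends the generator $1/\sigma$ of $H^0(X,\omega_X(C))$ to $\epsilon(\sigma^{p-1})/\sigma$. The residue map $H^0(X,\omega_X(C))\to H^0(C,\omega_C)$ is bijective and commutes with the Cartier operators. Hence $C$ is ordinary if and only if $\epsilon(\sigma^{p-1})\neq0$. In particular, $X$ is $F$-split if a general member is ordinary.

Conversely, suppose that $X$ is $F$-split. A general member is smooth by \cite[Theorem 1.3]{KN2}. Since $(p-1)!$ is invertible, the powers $\sigma^{p-1}$ of general sections span $\Sym^{p-1}H^0(X,-K_X)$. So a general member is ordinary unless $\epsilon$ vanishes on the image $S$ of this space in $H^0(X,(1-p)K_X)$.

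If $p=2$ or $d\geq3$, then $S$ is the whole space. If $d=2$ and $p>2$, write $X$ as $w^2=f_4(x,y,z)$. Then
\[
H^0(X,(1-p)K_X)=S\oplus w\cdot k[x,y,z]_{p-3}.
\]
The covering involution acts on $H^0(X,-K_X)$ by a sign. As $p-1$ is even, it acts by $1$ on $S$ and by $-1$ on the second summand. Since $\epsilon$ is invariant under automorphisms, it vanishes on the second summand. Thus it does not vanish on $S$. This proves the first assertion.

Now let $d=1$ and $p>2$. Write $X$ as $y^2=g$, where $g=x^3+a_2x^2+a_4x+a_6$, with $a_2=0$ if $p\geq5$. If $p\geq7$, then $X$ is always $F$-split by \cite[Theorem A]{KT}, and we obtain (3).

For $p=3,5$ we use Fedder's criterion, as Martin and Wagener \cite{MW} did for smooth $X$. It says that $X$ is $F$-split if and only if $(y^2-g)^{p-1}\notin(s^p,t^p,x^p,y^p)$; see \cite[Lemma 2.8]{KN2}. Put $\mathfrak{a}=(s^p,t^p,x^p)$. For degree reasons, $g^j\in\mathfrak{a}$ when $6j>4(p-1)$. For these two primes, the criterion therefore becomes $g^{(p-1)/2}\notin\mathfrak{a}$.

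A general member is non-ordinary if and only if $a_{p-1}=0$. If $p=3$ and $a_2=0$, then $g\equiv a_4x$ modulo $\mathfrak{a}$. If $p=5$ and $a_4=0$, then $g^2\equiv2a_6x^3$ modulo $\mathfrak{a}$. This gives (1) and (2).
\end{proof}

\end{document}
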